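\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Commuting endomorphisms and hypersmoothness]{Non-hypersmooth
equivalence relations generated by commuting endomorphisms of compact
abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
By a theorem of Dougherty, Jackson and Kechris, a single Borel map
generates a hypersmooth equivalence relation. It has been an open
problem whether this remains true for a commuting family of Borel
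maps. We show that it fails for two maps, even for two independent
exact endomorphisms of a compact abelian group. The obstruction comes
from the rational polymorphism of the pair. More generally, a relation
generated by $d$ commuting Borel maps need not be Borel reducible to
any relation generated by $d-1$ such maps. The endomorphisms in our
examples have uncountable kernels.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a standard Borel space and let $f_1,\dots,f_d$ be commuting
Borel maps from $Y$ to itself. Two points lie in the same orbit if
they have a common image under the semigroup generated by the $f_i$.
The case $d=1$ is well understood. Dougherty, Jackson and Kechris
\cite{DJK} proved that the orbit relation is then hypersmooth, that
is, an increasing union of relations which admit a real number as a
complete Borel invariant. No assumption on the fibres of the map is
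needed. For relations with countable classes, hypersmooth means the
same as hyperfinite. It is a well-known problem whether the theorem
extends to several commuting maps, see \cite{SWY}.

In this paper we answer that question in the negative. Let $H_d$ be
the compact group dual to $\Z[t_1,\dots,t_d]$, let $\alpha_i$ be the
endomorphism dual to multiplication by $t_i$, and let $R_d$ be the
orbit relation of $\alpha_1,\dots,\alpha_d$. In section \ref{two} we
prove that $R_2$ is not hypersmooth, and is not even an increasing
union of hypersmooth relations. In section \ref{many} we show that
each additional map raises the complexity. With $<_B$ denoting strict
Borel reducibility,
\begin{equation}\label{chain}
R_1<_B R_2<_B R_3<_B\cdots .
\end{equation}
Moreover, $R_d$ does not reduce to the product of $R_{d-1}$ with any
countable Borel equivalence relation.

The earlier results known to us all go in the positive direction.
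Weiss proved hyperfiniteness for finitely many commuting Borel
automorphisms (see \cite{JKL}), and Gao and Jackson \cite{GJ} for
countably many. The closest work is that of Shinko, Weilacher and Yu
\cite{SWY}, who obtained hyperfiniteness for countably many commuting
bounded-to-one maps. In those settings the number of maps plays no
role, in contrast with (\ref{chain}). We should stress that our maps
have uncountable fibres. The variant of the problem in which the maps
are required to be countable-to-one is not settled here.

Cuntz and Vershik \cite{CV}
treat a pair of independent commuting endomorphisms through its
rational polymorphism, the multivalued map obtained by following one
endomorphism forwards and the other backwards (for polymorphisms in
general see \cite{V,SV}). They assume that the kernels are finite, and
they discuss orbits only modulo null sets. The same
polymorphism appears here for infinite kernels. There is an invariant subset of
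$H_2$ which is a copy of the space of infinite subsets of $\N$. Each
of the two endomorphisms drives every point of this space out of every
compact set. The polymorphism behaves differently. In section
\ref{walks} we construct compact sets inside which it joins one point
to a sequence of points whose limit lies in another orbit. A Ramsey
argument places such a compact set where a proposed witness of
hypersmoothness is continuous, and this gives the contradiction.

The Ramsey argument rests on the Galvin--Prikry theorem \cite{GP}. Its
use against Borel constructions for non-injective maps goes back to
the work of Kechris, Solecki and Todorcevic on the shift graph
\cite{KST}. Making Borel functions continuous by passing to the
subsets of an infinite set is a standard device, see \cite{KSZ}. For
$d=2$ the graphs in section \ref{walks} are products of the shift
graphs of Erd\H{o}s and Hajnal \cite{EH}.

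In section \ref{null} we show that no probability measure can detect
these examples. The orbit relation of finitely many commuting Borel
maps is always hypersmooth on a set of full measure.

\section{The orbit relation of a family of commuting
endomorphisms}\label{orbit}

We write $\N=\{0,1,2,\dots\}$. The standard basis of $\Z^d$ is
$e_1,\dots,e_d$, and $|p|$ denotes the sum of the coordinates of
$p\in\Z^d$.

An equivalence relation $F$ on a standard Borel space $Y$ is
\emph{smooth} if there is a Borel map $\phi:Y\to 2^\N$ such that
$y\,F\,y'$ exactly when $\phi(y)=\phi(y')$. We call $\phi$ a complete
invariant. The relation is \emph{hypersmooth} if it is the union of an
increasing sequence of smooth equivalence relations; see \cite{KL} for
the general theory. The preimage of a hypersmooth relation under a
Borel map is hypersmooth.

A \emph{homomorphism} between equivalence relations is a Borel map
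which sends equivalent points to equivalent points. It is a
\emph{reduction} if it also sends inequivalent points to inequivalent
points. We write $E\le_BF$ if there is a reduction of $E$ to $F$, and
$E<_BF$ if in addition $F\not\le_BE$.

For commuting Borel maps $f_1,\dots,f_d$ of $Y$ and $a\in\N^d$ put
$f^a=f_1^{a_1}\cdots f_d^{a_d}$. The equivalence relation generated by
these maps is the Borel relation
$$R(f_1,\dots,f_d)=\{(y,y'):f^ay=f^by'\text{ for some }a,b\in\N^d\}.$$

\begin{theorem}[{\cite[section 8]{DJK}}]\label{djk}
For every Borel map $f$ of a standard Borel space to itself, $R(f)$ is
hypersmooth.
\end{theorem}

Fix an infinite compact metrizable abelian group $K$, written
additively. The choice $K=\T$ gives the groups of the introduction.

\begin{definition}
Let $H_d=K^{\N^d}$ and $(\alpha_ix)(p)=x(p+e_i)$ for $1\le i\le d$. We
put $R_d=R(\alpha_1,\dots,\alpha_d)$ and, for $i\ne j$,
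$$C_{ij}=\{(x,y)\in H_d\times H_d:\alpha_ix=\alpha_jy\}.$$
\end{definition}

The dual group of $H_d$ is $G=\hat K[t_1,\dots,t_d]$, and $\alpha_i$
is dual to multiplication by $t_i$. The $\alpha_i$ are surjective.
They are exact, since $\bigcap_nt_i^nG=\{0\}$, and pairwise
independent in the sense that $t_iG\cap t_jG=t_it_jG$.

\begin{remark}
For finite kernels, Cuntz and Vershik give several equivalent forms of
independence \cite[section 5]{CV}. For infinite kernels these are no
longer equivalent, and here $t_iG+t_jG\ne G$. The form we have kept
says that each of the two associated isometries of $\ell^2G$ commutes
with the adjoint of the other.
\end{remark}

\begin{lemma}\label{univ}
{\rm (a)} We have $C_{ij}=\{(\alpha_jz,\alpha_iz):z\in H_d\}$. Thus
$C_{ij}$ is the correspondence which defines the rational polymorphism
of the pair $\alpha_j,\alpha_i$.

{\rm (b)} For any commuting Borel maps $f_1,\dots,f_d$ we have
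$R(f_1,\dots,f_d)\le_BR_d$.
\end{lemma}

\begin{proof}
(a) One inclusion follows from commutativity. If
$\alpha_ix=\alpha_jy$, the prescriptions $z(p+e_j)=x(p)$ and
$z(p+e_i)=y(p)$ agree on their common domain $\N^d+e_i+e_j$. Extend
$z$ by $0$.

(b) Since $K$ is uncountable, the space on which the $f_i$ act can be
regarded as a Borel subset of $K$. The map $y\mapsto(f^py)_{p\in\N^d}$
is injective and intertwines $f_i$ with $\alpha_i$. Hence it is a
reduction.
\end{proof}

\section{Walks for a rational polymorphism}\label{walks}

From now on $d\ge2$. For $k\in\N$ let
$$\Lambda_k=\{p\in\Z^d:|p|=k\},\qquad \Delta_k=\Lambda_k\cap\N^d.$$
We call the finite set $\Delta_k$ the $k$-th \emph{layer}. The
equation $\alpha_ix=\alpha_jy$ compares values of $x$ and $y$ in the
same layer only, so it can be studied one layer at a time. In this
section it is convenient to let the values be rational numbers.

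Order $\Z^d$ lexicographically. This order is translation invariant.
Let $W_k$ be the set of strictly increasing maps $\Delta_k\to\Q$, and
put
$$W_{<k}=\prod_{m<k}W_m,\qquad W=\prod_{m\in\N}W_m .$$
In particular $W_{<0}$ is a single point. For $i\neq j$, a \emph{step
of type} $(i,j)$ leads from $x\in W_k$ to $y\in W_k$ if
$$x(p+e_i)=y(p+e_j)\quad\text{for all }p\in\Delta_{k-1}.$$
For $k=0$ there is no condition. A step of type $(i,j)$ in $W_{<k}$ or
$W$ is a step of that type in every layer.

A \emph{walk} is a finite sequence of consecutive steps, each with a
specified type. Its \emph{positions} are the partial sums, beginning
with $0$, of the vectors $e_i-e_j\in\Lambda_0$ attached to its steps.
The last position is its \emph{displacement}. The reverse of a step of
type $(i,j)$ is a step of type $(j,i)$, so a walk $\gamma$ has a
reverse $\gamma^{-1}$. We write concatenation as a product, read from
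left to right, and we never cancel in such products.

A \emph{scale} for layer $k$ is a strictly increasing map
$s:\Lambda_k\to\Q$. Any strictly increasing map from a finite subset
of $\Lambda_k$ to $\Q$ extends, one point at a time, to a scale. For
$p\in\Lambda_0$ define $s[p]\in W_k$ by $s[p](q)=s(p+q)$. A step of
type $(i,j)$ leads from $s[p]$ to $s[p+e_i-e_j]$. Therefore any
sequence of types can be followed in layer $k$, starting from any
$s[p]$. We call this \emph{sliding along} $s$.

Fix a scale $s_k$ for each layer, and put $u_k=s_k[0]$ and
$u=(u_k)\in W$. A \emph{loop of level} $k$ is a walk in $W_{<k}$ which
begins and ends at $(u_0,\dots,u_{k-1})$. Its displacement need not be
zero.

\begin{lemma}\label{lift}
Let $\gamma$ be a loop of level $k$ with displacement $w\ne0$.
\begin{itemize}
\item[(a)] There is a loop of level $k+1$ whose projection to $W_{<k}$
is $\gamma^{k+2}\gamma^{-(k+1)}$. Its displacement is again $w$.
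\item[(b)] There are $v_k\in W_k$, with range disjoint from that of
$u_k$, and a walk in $W_{<k+1}$ from $(u_0,\dots,u_{k-1},u_k)$ to
$(u_0,\dots,u_{k-1},v_k)$ whose projection to $W_{<k}$ is
$\gamma^{k+1}\gamma^{-(k+1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q,q'\in\Delta_k$ and $N>k$. The $i$-th coordinate of $q'+Nw-q$
has the sign of $w_i$ if $w_i\ne0$, and equals $q'_i-q_i$ otherwise.
Hence $\Delta_k$ and $\Delta_k+Nw$ are disjoint, and the order
relation between $q$ and $q'+Nw$ is the same for all $N>k$. Write
$s=s_k$.

(a) During $\gamma^{k+2}$ slide along $s$, from $u_k$ to $s[(k+2)w]$.
For $q\in\Delta_k$ put
$$s'(q+w)=s(q),\qquad s'(q+(k+2)w)=s(q+(k+2)w).$$
By the observation above, with $N=k+1$ and $N=k+2$, the map $s'$ is
well defined and strictly increasing. Extend it to a scale. During
$\gamma^{-(k+1)}$ slide along $s'$. This leads from
$s'[(k+2)w]=s[(k+2)w]$ to $s'[w]=u_k$.

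(b) Choose a rational $\varepsilon>0$ smaller than all positive
differences between values of $s$ on $\Delta_k\cup(\Delta_k+(k+1)w)$.
There is a scale $s''$ which equals $s+\varepsilon$ on $\Delta_k$ and
$s$ on $\Delta_k+(k+1)w$. Slide along $s$ during $\gamma^{k+1}$ and
along $s''$ during $\gamma^{-(k+1)}$. The walk ends at
$v_k=u_k+\varepsilon$.
\end{proof}

Iterating the lemma gives walks of unbounded length. What matters is
that all of them together visit only finitely many points in any one
layer.

\begin{proposition}\label{box}
Let $\gamma$ be a loop of level $\ell$ with non-zero displacement.
There are finite sets $P_k\subset W_k$ and a point $v\in W$ such that
$u$ and $v$ belong to $P=\prod_kP_k$ and the following hold.
\begin{itemize}
\item[(a)] For $k<\ell$, the set $P_k$ consists of the points visited
by $\gamma$ in layer $k$, and $v_k=u_k$. For $k\ge\ell$, the ranges of
$u_k$ and $v_k$ are disjoint.
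\item[(b)] For every $n\ge\ell$ there is a loop of level $n$ in
$\prod_{k<n}P_k$ with the same displacement as $\gamma$.
\item[(c)] For every $n>\ell$ there is a walk in $P$ from $u$ to
$$v^{(n)}=(v_0,\dots,v_{n-1},u_n,u_{n+1},\dots)$$
whose projection to $W_{<\ell}$ is a product of copies of $\gamma$ and
$\gamma^{-1}$, with equally many of each.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\gamma_\ell=\gamma$. For $k\ge\ell$ apply Lemma \ref{lift} to
$\gamma_k$. Let $\gamma_{k+1}$ be the loop given by part (a), and let
$v_k$ and $\eta_k$ be the point and the walk given by part (b). Choose
a scale $\tilde s_k$ with $\tilde s_k[0]=v_k$.

For $k<\ell$ define $P_k$ and $v_k$ as in (a). For $k\ge\ell$ let
$P_k$ consist of
\begin{itemize}
\item the points visited in layer $k$ by $\gamma_{k+1}$ or by
$\eta_k$;
\item the points $s_k[p]$ and $\tilde s_k[p]$, where $p$ is a position
of one of the walks $\eta_m$ with $\ell\le m<k$.
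\end{itemize}
These sets are finite and (a) holds. The projection of $\gamma_{k+1}$
to $W_{<k}$ is a product of copies of $\gamma_k^{\pm1}$. By induction,
$\gamma_n$ stays in $\prod_{k<n}P_k$, and its projection to
$W_{<\ell}$ is a product of copies of $\gamma^{\pm1}$. This proves
(b). It also shows that $\eta_m$ stays in $\prod_{k\le m}P_k$ and
projects to a product of copies of $\gamma^{\pm1}$. The two signs
occur equally often in this product, since $\eta_m$ has displacement
$0$.

Fix $n>\ell$. For $\ell\le m<n$, extend $\eta_m$ to a walk in $W$ by
sliding along $\tilde s_k$ from $v_k$ in the layers $m<k<n$, and along
$s_k$ from $u_k$ in the layers $k\ge n$. The extended walk stays in
$P$. As its displacement is $0$, all the added layers return to their
initial points. It therefore leads from
$$(u_0,\dots,u_{m},v_{m+1},\dots,v_{n-1},u_n,u_{n+1},\dots)$$
to the same point with $u_m$ replaced by $v_m$. Concatenating these
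walks for $m=n-1,n-2,\dots,\ell$ proves (c).
\end{proof}

\section{The orbit relation of two independent
endomorphisms}\label{two}

Order $\N^d$ first by layers and then lexicographically within each
layer. This order is translation invariant and has the order type of
$\N$. For an infinite set $A\subset\N$, let $X_A$ be the set of
strictly increasing maps $\N^d\to A$, and put $X=X_\N$. We give $X$
the topology of pointwise convergence, with $\N$ discrete. Passing to
the range identifies $X_A$ homeomorphically with the space
$[A]^\infty\subset2^\N$ of infinite subsets of $A$.

We also fix an injection of $\N$ into $K$. Then $X$ becomes a Borel
subset of $H_d$ with $\alpha_iX\subset X$. Continuity on $X$ will
always refer to the topology just defined. If $x,y\in X$ and
$\alpha^ax=\alpha^by$, then $x$ and $y$ have infinitely many values in
common. Thus
\begin{equation}\label{ineq}
x,y\in X,\quad x(\N^d)\cap y(\N^d)\text{ finite}
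\quad\Longrightarrow\quad (x,y)\notin R_d .
\end{equation}

The Galvin--Prikry theorem \cite{GP} states that for every infinite
$A\subset\N$ and every partition of $[A]^\infty$ into finitely many
Borel sets, one of these sets contains $[A']^\infty$ for some infinite
$A'\subset A$. We need the following well-known consequence.

\begin{lemma}\label{cont}
Given countably many Borel maps from $X$ to second countable spaces,
there is an infinite $A\subset\N$ such that all of them are continuous
on $X_A$.
\end{lemma}

\begin{proof}
It suffices to make given Borel sets $B_0,B_1,\dots\subset[\N]^\infty$
relatively open in $[A]^\infty$. By the Galvin--Prikry theorem we can
choose infinite sets $A_0\supset A_1\supset\cdots$, with strictly
increasing minima $a_n=\min A_n$, such that for every
$S\subset\{a_0,\dots,a_{n-1}\}$ the truth of $S\cup Z\in B_n$ does not
depend on $Z\in[A_n]^\infty$. Let $A=\{a_0,a_1,\dots\}$. For
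$Z\in[A]^\infty$, membership in $B_n$ then depends only on
$Z\cap\{a_0,\dots,a_{n-1}\}$.
\end{proof}

The products of section \ref{walks} can be copied into every $X_A$.
Let $P=\prod_kP_k$ with $P_k\subset W_k$ finite and non-empty, and let
$I_k\subset\Q$ be the finite set of values taken by the members of
$P_k$. Choose strictly increasing maps $\theta_k:I_k\to A$ with
$\max\theta_k(I_k)<\min\theta_{k+1}(I_{k+1})$, and define
$$\theta:P\to X_A,\qquad (\theta x)(p)=\theta_k(x_k(p))
\quad\text{for }p\in\Delta_k.$$
We call $\theta$ a \emph{realization} of $P$ in $A$. It is continuous
for the product of the discrete topologies, so $\theta P$ is compact.
If a step of type $(i,j)$ leads from $x$ to $y$ in $P$, then
$(\theta x,\theta y)\in C_{ij}$.

\begin{theorem}\label{main}
Let $F$ be an equivalence relation on $H_2$ which contains $C_{12}$.
Assume that $F$ is hypersmooth or, more generally, the union of an
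increasing sequence of hypersmooth equivalence relations. Then there
are two $F$-equivalent points of $X$ with disjoint ranges.
\end{theorem}

\begin{proof}
Let $\iota:H_2\to H_2$ be the right inverse of $\alpha_2$ given by
$(\iota z)(i,j+1)=z(i,j)$ and $(\iota z)(i,0)=0$. For every $x\in H_2$
the three points
\begin{equation}\label{three}
x,\qquad\iota\alpha_1x,\qquad\iota\alpha_2x
\end{equation}
are $F$-equivalent. Indeed $(x,\iota\alpha_1x)\in C_{12}$. If we
choose $x'$ with $\alpha_1x'=\alpha_2x$, then $(x',x)$ and
$(x',\iota\alpha_2x)$ belong to $C_{12}$ as well.

Write $F=\bigcup_mF_m$ and $F_m=\bigcup_nF_{m,n}$, where the unions
are increasing and $F_{m,n}$ is smooth with complete invariant
$\phi_{m,n}$. Let $\kappa(x)$ be the least $m$ for which the points
(\ref{three}) are $F_m$-equivalent. For $m\ge\kappa(x)$, let
$\nu_m(x)$ be the least $n$ for which they are $F_{m,n}$-equivalent,
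and put $\nu_m(x)=0$ otherwise. These functions are Borel. By Lemma
\ref{cont} there is an infinite $A$ such that $\kappa$, all $\nu_m$
and all $\phi_{m,n}$ are continuous on $X_A$.

Apply Proposition \ref{box} to the loop of level $0$ which consists of
one step of type $(1,2)$. Let $\theta$ be a realization in $A$ of the
resulting product $P$. Since $\theta P$ is compact, $\kappa$ has a
maximum $M$ on it, and $\nu_M$ has a maximum $N$ on it. Put
$\phi=\phi_{M,N}$. If $x,y\in\theta P$ and $\alpha_ix=\alpha_jy$, then
$$\phi(x)=\phi(\iota\alpha_ix)=\phi(\iota\alpha_jy)=\phi(y).$$
So $\phi\circ\theta$ is constant along every walk in $P$. By
Proposition \ref{box}(c), $\phi(\theta u)=\phi(\theta v^{(n)})$ for
all $n$. Since $v^{(n)}\to v$ and $\phi$ is continuous on $X_A$, we
obtain $\phi(\theta u)=\phi(\theta v)$. Thus $\theta u$ and $\theta v$
are $F$-equivalent. Their ranges are disjoint by Proposition
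\ref{box}(a) and the choice of the $\theta_k$.
\end{proof}

\begin{corollary}\label{answer}
No equivalence relation $F$ with $C_{12}\subset F\subset R_2$ is
hypersmooth, or an increasing union of a sequence of hypersmooth
relations. In particular, the commuting continuous endomorphisms
$\alpha_1,\alpha_2$ of $H_2$ generate an equivalence relation which is
not hypersmooth.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with (\ref{ineq}).
\end{proof}

\subsection{Examples}

\subsubsection{} An extension of a hypersmooth relation by $\Z$ need
not be hypersmooth. Let $D=\bigcup_n\Ker(\alpha_1\alpha_2)^n\subset
H_2$. The partition into cosets of $D$ is hypersmooth. Define an
automorphism $T$ of $H_2$ by rotating each layer:
$$(Tx)(i,j+1)=x(i+1,j),\qquad (Tx)(i,0)=x(0,i).$$
Then $TD=D$ and $\alpha_2T=\alpha_1$. If $(x,y)\in C_{12}$, then
$y-Tx\in\Ker\alpha_2\subset D$. So the orbit relation of $D\rtimes_T\Z$
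on $H_2$ lies between $C_{12}$ and $R_2$, and Corollary \ref{answer}
applies.

\subsubsection{} The three shifts on $\{0,1\}^{\N^3}$ generate a
relation which is not hypersmooth. Identify this space with $H_2$ for
$K=(\Z/2)^\N$. Choose the injection $\N\to K$ so that distinct integers
go to distinct orbits of the one-sided shift on $K$. Points of $X$
with disjoint ranges then lie in distinct orbits of the three shifts,
and the claim follows from Theorem \ref{main}.

\subsubsection{} Let $S$ be a submonoid of $\N^n$. All Borel actions
of $S$ have hypersmooth orbit relations if and only if the group $S-S$
has rank at most one.

If the rank is one, $S$ is isomorphic to a submonoid of $\N$ which
contains all integers from some $c$ on. The map
$y\mapsto(m\cdot y)_{m\ge c}$ reduces the orbit relation of an action
on $Y$ to that of the shift on $Y^\N$, and Theorem \ref{djk} applies.

If the rank is at least two, some pair of coordinates maps $S$ onto a
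submonoid $S'\subset\N^2$ of rank two. Let $S$ act on $H_2$ through
$S'$. Choose $q\ge1$ with $q\Z^2\subset S'-S'$. Then $x$ and
$\alpha_i^qx$ always lie in the same orbit of $S$. The map
$(Bx)(i,j)=x(\lfloor i/q\rfloor,\lfloor j/q\rfloor)$ preserves ranges
and satisfies $B\alpha_i=\alpha_i^qB$. The preimage under $B$ of the
orbit relation of $S$ therefore contains $R_2$, but it relates no two
points with disjoint ranges. By Theorem \ref{main} this preimage is
not hypersmooth, so neither is the orbit relation of $S$.

\section{Dependence on the number of endomorphisms}\label{many}

For $d$ endomorphisms the displacements form the lattice $\Lambda_0$
of rank $d-1$. For $d-1$ maps $f_i$, the exponents modulo those of the
powers of $f_1\cdots f_{d-1}$ form a lattice of rank $d-2$. A
homomorphism must therefore lose one direction, and in that direction
we can repeat the argument of section \ref{two}.

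We use the theorem of Feldman and Moore \cite{FM} that every Borel
equivalence relation with countable classes is the orbit relation of a
Borel action of a countable group.

\begin{theorem}\label{rank}
Let $d\ge2$. Let $f_1,\dots,f_{d-1}$ be commuting Borel maps of a
standard Borel space $Y$, and let $F$ be a Borel equivalence relation
with countable classes on a standard Borel space $Z$. Then the
restriction of $R_d$ to $X$ is not Borel reducible to
$R(f_1,\dots,f_{d-1})\times F$.
\end{theorem}

\begin{proof}
Let $(h,g):X\to Y\times Z$ be a homomorphism. We will find two
inequivalent points with equivalent images.

Regard $Z$ as a Borel subset of $2^\N$, and let $F$ be the orbit
relation of a countable group $\Gamma$. For $1\le i\le d$ choose Borel
maps $a_i,b_i:X\to\N^{d-1}$ and $c_i:X\to\Gamma$ such that
$$f^{a_i(x)}h(x)=f^{b_i(x)}h(\alpha_ix),\qquad
g(\alpha_ix)=c_i(x)g(x).$$
Put $\tau=f_1\cdots f_{d-1}$. By Theorem \ref{djk}, $R(\tau)$ is an
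increasing union of smooth relations, with complete invariants
$\phi_n$. For $r\in\N$ let $\nu_r(x)$ be the least $n$ such that
$\phi_n$ is constant on $\{\tau^jh(x):0\le j\le r\}$. By Lemma
\ref{cont}, choose $A$ such that all the maps
$$a_i,\quad b_i,\quad c_i,\quad\nu_r,\quad\phi_n\circ h,\quad g$$
are continuous on $X_A$, the countable target sets being discrete.

\smallskip\noindent\emph{Step 1: reduction to finitely many layers.}
For each $m=1,\dots,d-1$ apply Proposition \ref{box} to the loop of
level $0$ which consists of one step of type $(m,d)$. Let $P'_k$ be
the union of the $d-1$ finite sets obtained in layer $k$, and let
$\theta'$ be a realization of $P'=\prod_kP'_k$ in $A$.

The maps $a_i,b_i,c_i$ are locally constant on $X_A$, and $\theta'P'$
is compact. Hence there is $\ell$ with the following property: if
$x\in X_A$ agrees with $x'\in\theta'P'$ on all layers $k<\ell$, then
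$a_i,b_i,c_i$ take the same values at $x$ and $x'$. We may thus regard
them as functions on $P'_{<\ell}=\prod_{k<\ell}P'_k$.

To a step of type $(i,j)$ from $x$ to $y$ in $P'_{<\ell}$ attach
$$a=a_i(x)+b_j(y),\qquad b=b_i(x)+a_j(y),\qquad c=c_j(y)^{-1}c_i(x).$$
For a walk $\beta$ in $P'_{<\ell}$, let $a(\beta)$ and $b(\beta)$ be
the sums of these vectors over its steps. Let $c(\beta)$ be the
product of the group elements, with later steps on the left. Reversing
$\beta$ interchanges $a(\beta)$ and $b(\beta)$ and inverts $c(\beta)$.

We say that a finite sequence in $X_A$ \emph{lies over} $\beta$ if its
layers $k<\ell$ are the images under the $\theta'_k$ of the successive
points of $\beta$, and each consecutive pair belongs to the $C_{ij}$
prescribed by the type of the corresponding step. If such a sequence
leads from $x$ to $y$, then
\begin{equation}\label{transport}
f^{a(\beta)}h(x)=f^{b(\beta)}h(y),\qquad g(y)=c(\beta)g(x).
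\end{equation}
For one step this follows by comparing $x$ and $y$ with the point
$\alpha_ix=\alpha_jy$. The general case follows by induction, since
the $f_i$ commute.

\smallskip\noindent\emph{Step 2: choice of a direction.}
By Proposition \ref{box}(b) there are loops $\beta_1,\dots,\beta_{d-1}$
of level $\ell$ in $P'_{<\ell}$ with displacements
$e_1-e_d,\dots,e_{d-1}-e_d$. Let $\mathbf 1=(1,\dots,1)\in\Z^{d-1}$.
Since $\Z^{d-1}/\Z\mathbf 1$ has rank $d-2$, there are integers
$n_1,\dots,n_{d-1}$, not all zero, with
$$\sum_mn_m\bigl(a(\beta_m)-b(\beta_m)\bigr)\in\Z\mathbf 1 .$$
The loop $\gamma=\beta_1^{n_1}\cdots\beta_{d-1}^{n_{d-1}}$ has non-zero
displacement, and $a(\gamma)-b(\gamma)\in\Z\mathbf 1$. By adding the
same suitable vector of $\N^{d-1}$ to $a(\gamma)$ and $b(\gamma)$ we
obtain vectors $r\mathbf 1$ and $r'\mathbf 1$ with $r,r'\in\N$. By
(\ref{transport}),
\begin{equation}\label{tau}
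\tau^rh(x)=\tau^{r'}h(y)
\end{equation}
whenever a sequence lying over $\gamma$ leads from $x$ to $y$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Apply Proposition \ref{box} to $\gamma$, obtaining $P$ and $v$. For
$k<\ell$ we have $P_k\subset P'_k$. So we can choose a realization
$\theta$ of $P$ in $A$ such that $\theta_k$ is a restriction of
$\theta'_k$ for $k<\ell$. Let $N$ be the maximum of $\nu_{\max(r,r')}$
on the compact set $\theta P$. If $x,y\in\theta P$ satisfy
(\ref{tau}), then
$$\phi_N(h(x))=\phi_N(\tau^rh(x))=\phi_N(\tau^{r'}h(y))=\phi_N(h(y)).$$

By Proposition \ref{box}(c), $\theta u$ is joined to $\theta v^{(n)}$
by a concatenation of sequences in $\theta P$, each lying over
$\gamma$ or $\gamma^{-1}$. Each of them preserves the value of
$\phi_N\circ h$ and multiplies the value of $g$ by $c(\gamma)$ or
$c(\gamma)^{-1}$, respectively. The two kinds occur equally often.
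Consequently
$$\phi_N(h(\theta u))=\phi_N(h(\theta v^{(n)})),\qquad
g(\theta u)=g(\theta v^{(n)})$$
for all $n>\ell$. By continuity the same equations hold with $v$ in
place of $v^{(n)}$. Since $R(\tau)\subset R(f_1,\dots,f_{d-1})$, the
images of $\theta u$ and $\theta v$ under $(h,g)$ are equivalent. On
the other hand, $\theta u$ and $\theta v$ have only finitely many
values in common, by Proposition \ref{box}(a). By (\ref{ineq}) they
are not $R_d$-equivalent.
\end{proof}

\begin{corollary}
For every $d\ge2$ we have $R_{d-1}<_BR_d$.
\end{corollary}

\begin{proof}
Adding the identity to the $d-1$ maps which define $R_{d-1}$, we get
$R_{d-1}\le_BR_d$ from Lemma \ref{univ}(b). Theorem \ref{rank}
excludes a reduction in the other direction.
\end{proof}

\begin{remark}
The action of $\N^d$ on $X$ is free, in the sense that
$\alpha^ax\ne\alpha^bx$ for $a\ne b$. So these results do not depend
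on the presence of periodic points.
\end{remark}

\subsection{Example} The map $x\mapsto(2^{-x(p)})_{p\in\N^d}$ is a
Borel injection of $X$ into $\ell^2(\N^d)$. It intertwines the
$\alpha_i$ with the $d$ backward shifts, which are the adjoints of the
coordinate multiplications on the Hardy space of the polydisc. By
Theorem \ref{rank}, the orbit relation of these $d$ commuting linear
contractions is not Borel reducible to that of any $d-1$ commuting
Borel maps.

\section{Orbit relations modulo null sets}\label{null}

For endomorphisms with finite kernels, the orbit relation is
hyperfinite modulo Haar null sets; see \cite[section 6]{CV} and the
theorem of Connes, Feldman and Weiss \cite{CFW}. We record that the
corresponding statement needs no assumption on the fibres or on the
measure. The proof is a F\o lner set argument combined with Broder's
device of selecting the first element of a set in a random order
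\cite{B}.

\begin{proposition}
Let $f_1,\dots,f_d$ be commuting Borel maps of a standard Borel space
$Y$, and let $\mu$ be a Borel probability measure on $Y$. There is a
Borel set $Y_0$, with $\mu(Y_0)=1$ and $f_iY_0\subset Y_0$ for all
$i$, on which $R(f_1,\dots,f_d)$ is hypersmooth.
\end{proposition}

\begin{proof}
Consider the probability measure
$\lambda=\sum_{a\in\N^d}2^{-|a|-d}(f^a)_*\mu$. Let
$B_n=\{0,\dots,2^n-1\}^d$ and
$$S_n(y)=\bigl\{(z,j)\in Y\times\N:
j<\#\{a\in B_n:f^ay=z\}\bigr\}.$$
This set has $2^{nd}$ elements. Its symmetric difference with
$S_n(f_iy)$ has at most $2\cdot2^{n(d-1)}$ elements.

Choose a finite Borel partition of $Y\times\N$ which separates the
points of $S_n(y)\cup\bigcup_iS_n(f_iy)$ for all $y$ outside a set of
$\lambda$-measure at most $2^{-n}$. Given an ordering of its cells,
let $\pi_n(y)$ be the element of $S_n(y)$ in the earliest cell, ties
being broken by a fixed Borel linear order. For $y$ outside the
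exceptional set, $\pi_n(y)\ne\pi_n(f_iy)$ only if the earliest element
of $S_n(y)\cup S_n(f_iy)$ lies in the symmetric difference. For a
uniformly random ordering this has probability at most $2^{1-n}$.
Hence we can fix an ordering for which
$$\lambda\{y:\pi_n(y)\ne\pi_n(f_iy)\text{ for some }i\}
\le(2d+1)2^{-n}.$$

By the Borel--Cantelli lemma, the set $Y_1$ of points which belong to
only finitely many of these sets has $\lambda$-measure one. Then
$Y_0=\bigcap_a(f^a)^{-1}Y_1$ has $\mu$-measure one and is mapped into
itself by each $f_i$. For $y\in Y_0$ and $a\in\N^d$ we have
$\pi_n(f^ay)=\pi_n(y)$ for all large $n$. Conversely, if
$\pi_n(y)=\pi_n(y')$, then $y$ and $y'$ have a common image. So the
orbit relation on $Y_0$ is the increasing union over $m$ of the smooth
relations with complete invariants $y\mapsto(\pi_n(y))_{n\ge m}$.
\end{proof}

\end{document}
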